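\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithmicx}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Clear}{Clear}
\DeclareMathOperator{\FIB}{FindITorBottleneck}
\DeclareMathOperator{\FCI}{FindCheapIT}
\DeclareMathOperator{\FITBD}{FindITorBD}
\DeclareMathOperator{\FWIT}{FindWeightIT}

\begin{document}

\title{A simple algorithm for weighted independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a graph whose vertices are partitioned into blocks, an \emph{independent transversal} (IT) is a choice of pairwise non-adjacent vertices, one from every block. Graf, Harris and Haxell proved that if the graph has maximum degree $\Delta$ and the blocks have size $b \geq (2+\epsilon)\Delta$, then an IT whose weight is at least $1/b$ times the total vertex weight can be found in expected polynomial time. Their proof combines the Graf--Haxell algorithm for bounded-degree graphs, repeated sparsification by the Moser--Tardos algorithm, and an oversampling step.

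We give a short proof that uses none of these tools and quotes no other result. The algorithm is deterministic and works directly on graphs of any degree. Its analysis consists of induction and double counting.
\end{abstract}

\section{Introduction}\label{intro}

Throughout, $G$ is a graph with $n$ vertices and maximum degree $\Delta$, and $\cV$ is a partition of its vertex set $V$ into $m$ non-empty \emph{blocks}. The block containing $v$ is denoted $\cV(v)$, and the set of neighbours of $v$ is denoted $N(v)$. The partition is \emph{$b$-regular} when all blocks have size $b$. A \emph{partial independent transversal} (PIT) is an independent set with at most one vertex in each block, and an \emph{independent transversal} (IT) is a PIT that meets every block. For $f: V \to \mathbb R$ and $S \subseteq V$, put $f(S) = \sum_{v \in S} f(v)$ and $f(G) = f(V)$.

Haxell~\cite{Haxell1995, Haxell2001} proved that blocks of size $2\Delta$ force an IT, and Szab\'o and Tardos~\cite{ST} showed that $2\Delta - 1$ is too small. Aharoni, Berger and Ziv found the weighted form of Haxell's theorem:

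\begin{theorem}[\cite{ABZ}]\label{exist}
Let $\cV$ be $b$-regular with $b \geq 2\Delta$, and let $w : V \to \mathbb R$. Then some IT $M$ satisfies $w(M) \geq w(G)/b$.
\end{theorem}

These existence proofs do not give polynomial-time algorithms. Methods based on the Lov\'asz Local Lemma find an IT once $b \geq 4\Delta - 1$~\cite{Harris2016}. The algorithm $\FITBD$ of Graf and Haxell~\cite{GH}, which builds on work of Annamalai~\cite{Annamalai}, reaches $b \geq 2\Delta+1$, but the exponent in its runtime grows with $\Delta$. The same is true of its recent adaptation to reconfiguration by Hajebi and Haxell~\cite{HH}.

Graf, Harris and Haxell~\cite[Theorem 5]{GHH} obtained an algorithmic form of Theorem~\ref{exist} for unbounded $\Delta$. Their algorithm is randomized, and it was later derandomized by Harris~\cite{HarrisDet}. Our purpose is to give a simple proof of their theorem, in its deterministic form.

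\begin{theorem}\label{main}
Given $\epsilon > 0$, a graph $G$ with a $b$-regular partition such that $b \geq (2+\epsilon)\Delta$, and any $w : V \to \mathbb R$, a deterministic algorithm finds an IT $M$ with $w(M) \geq w(G)/b$ in time $n^{O(1 + 1/\epsilon^2)}$.
\end{theorem}

As usual, an arithmetic operation or comparison on the weights counts as one step. For rational weights, the algorithm is also polynomial in the bit model when $\epsilon$ is fixed.

The proof in~\cite{GHH} takes $\FITBD$ as a black box and builds from it a weighted algorithm, $\FWIT$, for constant $b$. It then reduces $b$ to a constant by repeated random halving, which needs the Moser--Tardos algorithm~\cite{MT}, bounds on its output distribution, and concentration inequalities. Lastly, it recovers the weight lost along the way by oversampling heavy vertices. The deterministic version~\cite{HarrisDet} requires, in addition, a derandomization of the Moser--Tardos distribution.

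Our proof is self-contained and has two main parts. Section~\ref{sec:clear} gives a recursive procedure that finds either an IT inside a prescribed vertex set or an obstruction that we call a \emph{bottleneck}. This replaces both $\FITBD$ and the degree reduction. Moving some vertices of a PIT to make room for others is the idea of Haxell's proof~\cite{Haxell1995}. Making such moves in large batches, at geometrically growing scales, is the idea of the lazy updates in~\cite{AKS, Annamalai, GH}; see also~\cite{DRZ}. What is different here is that we grow no alternating tree. We keep the entire set of candidate replacements, and recursively reduce the number of edges joining it to the current PIT. This is why the degree does not enter the exponent.

Section~\ref{sec:cheap} uses bottlenecks to handle small integer weights. This is a local-ratio argument in the sense of~\cite{BE}. Its outline (restrict to the best vertices of each block, modify the weights, recurse, and repair greedily) is that of $\FWIT$, which in turn follows~\cite{ABZ}. With bottlenecks in place of approximate dominating sets, there are no error terms, and we even gain a little. In Section~\ref{sec:real} this gain pays for rounding real weights to integers, so oversampling is not needed. We also deduce there the more general linear programming (LP) statement of~\cite{GHH}.

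\section{FindITorBottleneck}\label{sec:clear}

Fix $G$, $\cV$, $b$ and $\epsilon$ as in Theorem~\ref{main}. Replacing $\epsilon$ by $1/\lceil 1/\epsilon \rceil$, we may assume that it is rational and at most $1$. Set
\[
\delta = \epsilon/6, \qquad \eta = \delta^2/2, \qquad \lambda = 1 + \eta.
\]
Since $\frac{1}{2+\epsilon} = \frac12 - \frac{\epsilon}{2(2+\epsilon)}$, we have
\begin{equation}\label{deg}
\Delta \leq (\tfrac12 - \delta) b.
\end{equation}

For $S \subseteq V$, let $d_S(v) = |N(v) \cap S|$. Double counting gives $d_S(T) = d_T(S)$ for all $T \subseteq V$. In particular $d_S(G) \leq \Delta |S|$, and at most $d_S(T)$ vertices of $S$ have a neighbour in $T$.

Let $W \subseteq V$ be a set that meets every block. For a PIT $Y \subseteq W$, let $B(Y)$ be the union of the blocks that meet $Y$, and let
\[
R(Y) = \{ v \in W \cap B(Y) : v \text{ has no neighbour in } Y \}.
\]
We call $Y$ a \emph{bottleneck} for $W$ if $|R(Y)| < (b - \Delta)|Y|$.

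Suppose that a PIT $M$ meets the block of a vertex $u \notin M$, and that $u$ has no neighbour in $M$. To \emph{swap in} $u$ is to replace the vertex of $M \cap \cV(u)$ by $u$. The result is a PIT that meets the same blocks as $M$.

The algorithm below builds a PIT $M \subseteq W$ one block at a time. The work is done by $\Clear(F,k)$, whose task is to leave at most $k$ vertices of $M$ in the set $F$. Here $k$ is positive but need not be an integer. The sets $M$ and $W$ are global, and all other variables are local to each call.

\medskip
\begin{algorithmic}[1]
\Function{FindITorBottleneck}{$W$}
  \State $M := \emptyset$
  \ForAll{blocks $U$}
    \State Pick any $u \in U \cap W$, call $\Clear(N(u), 1 - 2\delta)$, and then add $u$ to $M$. \label{l:top}
  \EndFor
  \State \Return $M$
\EndFunction
\Statex
\Procedure{Clear}{$F,k$}
  \State \textbf{if} $k \geq m$ \textbf{then return}
  \State Call $\Clear(F, \lambda k)$. \label{l:first}
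  \State Set $Y := M \cap F$. If $Y$ is a bottleneck, stop the whole algorithm and output $Y$. \label{l:Y}
  \State Set $C := R(Y) \setminus F$ and $P_j := \{ v \in V : d_C(v) \geq j \}$ for $j = 1, \dots, \Delta+1$.
  \For{$i = 1, 2, \dots$, as long as $\lambda^i k < m$,} \label{l:for}
    \State Let $S_i$ be the largest of the sets $P_j$ that has size at most $(\lambda^i - 1) bk/2$. \label{l:S}
    \State Call $\Clear(F \cup S_i, \lambda^i k)$. \label{l:second}
  \EndFor
  \While{some $u \in C$ has no neighbour in $M$, and $\cV(u)$ meets $M \cap F$,} \label{l:while}
    \State Swap in $u$.
  \EndWhile
\EndProcedure
\end{algorithmic}
\medskip

Since $P_1 \supseteq P_2 \supseteq \dots \supseteq P_{\Delta+1} = \emptyset$, the rule in line~\ref{l:S} defines a set $S_i$ for every $i \geq 1$, and $S_1 \subseteq S_2 \subseteq \cdots$. We will prove the following.

\begin{theorem}\label{FIB}
If $W$ meets every block, then $\FIB(W)$ outputs either an IT contained in $W$ or a bottleneck for $W$. Its runtime is $n^{O(1/\epsilon^2)}$.
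\end{theorem}

Define the \emph{height} of a call $\Clear(F,k)$ to be the least integer $h \geq 0$ with $\lambda^h k \geq m$.

\begin{proposition}\label{basic}
A call $\Clear(F,k)$ of height $h$ changes $M$ only by swapping in vertices of $W \setminus F$. It generates at most $3^h$ calls in all, counting itself.
\end{proposition}
\begin{proof}
We use induction on $h$; a call of height $0$ does nothing. Let $h \geq 1$. The first claim holds because $C \subseteq W \setminus F$ and the first argument of each recursive call contains $F$. The call in line~\ref{l:first} has height $h-1$, and those in line~\ref{l:second} have heights $h-1, \dots, 1$. So the number of calls is at most $1 + 3^{h-1} + (3^h - 3)/2 \leq 3^h$.
\end{proof}

The next lemma is the heart of the proof. Think of $C$ as the set of candidates to replace the vertices of $Y$. The loop at line~\ref{l:for} ensures that $M$ occupies at most about a $2/b$ fraction of each level set $P_j$. Then at most about $2\Delta|C|/b$ edges join $M$ to $C$, so a constant fraction of $C$ has no neighbour in $M$.

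\begin{lemma}\label{key}
If $|F| \leq bk/2$ and the call $\Clear(F,k)$ returns without a bottleneck being found, then $|M \cap F| \leq k$ when it returns.
\end{lemma}
\begin{proof}
We use induction on the height. If $k \geq m$, the claim follows from $|M| \leq m$, so let $k < m$. The induction hypothesis applies to all the recursive calls, since $|F| \leq b \lambda k/2$ and $|F \cup S_i| \leq b \lambda^i k/2$.

Suppose that $|M \cap F| > k$ at the end. By Proposition~\ref{basic}, the set $M \cap F$ can only shrink, so $|M \cap F| > k$ throughout the call. Together with the induction hypothesis for line~\ref{l:first}, this gives $k < |Y| \leq \lambda k$, and
\begin{equation}\label{few}
\text{fewer than $\eta k$ vertices of $Y$ leave $M$ after line~\ref{l:Y}.}
\end{equation}
As $Y$ is not a bottleneck, Eq.~\eqref{deg} gives
\begin{equation}\label{large}
|C| \geq (b - \Delta)|Y| - |F| > (b - \Delta)k - bk/2 \geq \delta b k.
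\end{equation}

Let $M_1$ be the value of $M$ just before the loop at line~\ref{l:while} begins. We claim that $|M_1 \cap (F \cup S_i)| \leq \lambda^i k$ for every $i \geq 1$. This is trivial if $\lambda^i k \geq m$. Otherwise, the bound holds after the $i$th call in line~\ref{l:second}, by induction. The later calls in that loop preserve it by Proposition~\ref{basic}, since their first arguments contain $F \cup S_i$.

The set $M_1 \cap F$ has more than $k$ vertices. They lie in $Y$, so they have no neighbours in $C$, and hence none of them is in $S_i$. Therefore
\begin{equation}\label{Si}
|M_1 \cap S_i| \leq (\lambda^i - 1) k \qquad \text{for all } i \geq 1.
\end{equation}

Now fix $j$, and take the least $i \geq 1$ with $|P_j| \leq (\lambda^i - 1) bk/2$. Then $P_j \subseteq S_i$. Also $(\lambda^{i-1} - 1) k \leq 2|P_j|/b$, by minimality if $i > 1$ and trivially if $i = 1$. So Eq.~\eqref{Si} yields
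\[
|M_1 \cap P_j| \leq (\lambda^i - 1) k = \lambda (\lambda^{i-1} - 1) k + \eta k \leq \frac{2\lambda}{b} |P_j| + \eta k.
\]
We sum this over $j = 1, \dots, \Delta$. Each vertex $v$ lies in exactly $d_C(v)$ of these sets $P_j$, so
\begin{equation}\label{edges}
d_C(M_1) \leq \frac{2\lambda}{b}\, d_C(G) + \eta k \Delta \leq (1 - \delta)|C| + \eta k \Delta.
\end{equation}
The last step uses $d_C(G) \leq \Delta|C|$ and $2\lambda\Delta/b \leq (1+\delta)(1 - 2\delta) \leq 1 - \delta$.

Finally, consider any $u \in C$ at the moment when the loop at line~\ref{l:while} ends. The block of $u$ contains a vertex $y \in Y$. Since the loop has ended, either $y$ has left $M$, or $u$ has a neighbour in $M_1$, or $u$ has a neighbour that was swapped in by this loop. Each of these swaps removes a vertex of $Y$ from $M$. So by~\eqref{few}, the three cases account for at most $\eta k b$, $d_C(M_1)$ and $\eta k \Delta$ vertices $u$, respectively. With Eq.~\eqref{edges}, we get
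\[
|C| \leq (1 - \delta)|C| + \eta k (b + 2\Delta) \leq (1-\delta)|C| + \delta^2 b k.
\]
Thus $|C| \leq \delta b k$, which contradicts Eq.~\eqref{large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FIB}]
In line~\ref{l:top} we have $|N(u)| \leq b(1 - 2\delta)/2$ by Eq.~\eqref{deg}. Unless a bottleneck is found, Lemma~\ref{key} shows that the call ends with $|M \cap N(u)| \leq 1 - 2\delta < 1$, so $u$ has no neighbour in $M$. By Proposition~\ref{basic}, the set $M$ therefore remains a PIT inside $W$ that meets exactly the blocks processed so far. At the end it is an IT.

Since $1 - 2\delta \geq 1/2$, each of the $m$ calls in line~\ref{l:top} has height at most $\lceil \log_\lambda (2m) \rceil = O(\epsilon^{-2} \log (2m))$. By Proposition~\ref{basic}, there are $(2m)^{O(1/\epsilon^2)}$ calls altogether. Each takes time $\poly(n, 1/\epsilon)$ apart from its recursive calls, since every swap in its last loop decreases $|M \cap F|$.
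\end{proof}

\section{FindCheapIT}\label{sec:cheap}

It is convenient to minimize cost instead of maximizing weight. A \emph{cost function} is a map $c : V \to \mathbb Z_{\geq 0}$ that vanishes on at least one vertex of every block. The next algorithm looks for an IT of cost zero. If it meets a bottleneck instead, it passes to a cost function with a smaller total. We write $\mathbf 1_Q$ for the indicator function of a set $Q$.

\medskip
\begin{algorithmic}[1]
\Function{FindCheapIT}{$c$}
  \State Set $W := \{ v \in V : c(v) = 0 \}$ and run $\FIB(W)$.
  \State \textbf{if} the output is an IT \textbf{then return} it
  \State Let $Y$ be the bottleneck that was output, and set $Q := B(Y) \setminus R(Y)$.
  \State Set $c' := c + d_Y - \mathbf 1_Q$. \label{c:new}
  \State Set $c''(v) := c'(v) - \min_{u \in \cV(v)} c'(u)$ for each $v \in V$.
  \State $M := \FCI(c'')$ \label{c:rec}
  \While{some $y \in Y \setminus M$ has no neighbour in $M$} \label{c:while}
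    \State Swap in $y$.
  \EndWhile
  \State \Return $M$
\EndFunction
\end{algorithmic}

\begin{theorem}\label{cheap}
For every cost function $c$, the algorithm $\FCI(c)$ returns an IT $M$ with
\[
c(M) \leq \frac{c(G)}{b + 1/n}.
\]
It runs $\FIB$ at most $c(G) + 1$ times.
\end{theorem}

We first examine the function $c'$ and the final loop.

\begin{proposition}\label{drop}
The function $c'$ in line~\ref{c:new} is non-negative, vanishes on $Y$, and has $c'(G) \leq c(G) - 1$.
\end{proposition}
\begin{proof}
A vertex $v \in Q$ either lies outside $W$ or has a neighbour in $Y$. In both cases $c(v) + d_Y(v) \geq 1$, so $c' \geq 0$. Since $Y$ is an independent subset of $W$, we have $Y \subseteq R(Y)$, and all three of $c$, $d_Y$ and $\mathbf 1_Q$ vanish on $Y$. Finally, $|Q| = b|Y| - |R(Y)| > \Delta |Y| \geq d_Y(G)$ because $Y$ is a bottleneck. Hence the integer $c'(G)$ is less than $c(G)$.
\end{proof}

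\begin{proposition}\label{repair}
Started from any IT $M'$, the loop at line~\ref{c:while} makes at most $|Y|$ swaps and ends with an IT $M$ satisfying $c(M) \leq c'(M')$.
\end{proposition}
\begin{proof}
As $Y$ has at most one vertex in each block, every swap increases $|M \cap Y|$. By Proposition~\ref{drop}, no swap increases $c'(M)$. When the loop ends, every vertex of $Y \setminus M$ has a neighbour in $M$, so $d_Y(M) \geq |Y \setminus M|$. On the other hand, $Q \subseteq B(Y) \setminus Y$, so each vertex of $M \cap Q$ shares its block with a vertex of $Y \setminus M$. Hence $|M \cap Q| \leq |Y \setminus M|$, and
\[
c(M) = c'(M) - d_Y(M) + |M \cap Q| \leq c'(M) \leq c'(M'). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cheap}]
We use strong induction on $c(G)$. The set $W$ meets every block, so Theorem~\ref{FIB} applies. If it gives an IT, this has cost zero and we are done.

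Otherwise, let $s = \sum_{U \in \cV} \min_{u \in U} c'(u)$. Every block contains a vertex of $W$, on which $c'$ is at most $\Delta$. Since $c' \geq 0$, we get $0 \leq s \leq m\Delta \leq n$. Thus $c''$ is a cost function with $c''(G) = c'(G) - bs \leq c(G) - 1$. By induction, line~\ref{c:rec} uses at most $c(G)$ runs of $\FIB$ and returns an IT $M'$ with $(b + 1/n)\, c''(M') \leq c''(G)$.

By Proposition~\ref{repair}, the output $M$ is an IT with $c(M) \leq c'(M') = c''(M') + s$. Therefore
\[
(b + 1/n)\, c(M) \leq c''(G) + bs + s/n \leq c'(G) + 1 \leq c(G). \qedhere
\]
\end{proof}

\section{Real Weights}\label{sec:real}

The term $1/n$ in Theorem~\ref{cheap} lets us round the weights without losing anything.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g(v) = \max_{u \in \cV(v)} w(u) - w(v)$. Then $g$ is non-negative and vanishes somewhere in each block. Every IT $M$ satisfies
\[
w(M) - w(G)/b = g(G)/b - g(M),
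\]
so we need an IT with $g(M) \leq g(G)/b$. If $g(G) = 0$, then $g$ is the zero cost function, and $\FCI(g)$ provides one.

Otherwise, multiply $g$ by a positive constant so that $g(G) = bn^2$, and let $c(v) = \lceil g(v) \rceil$. This is a cost function with $c(G) \leq bn^2 + n$. By Theorem~\ref{cheap}, the IT $M = \FCI(c)$ satisfies
\[
g(M) \leq c(M) \leq \frac{bn^2 + n}{b + 1/n} = n^2 = \frac{g(G)}{b}.
\]

Computing $c$ takes $\poly(n)$ arithmetic operations and comparisons on the weights. After that, the algorithm runs $\FIB$ at most $bn^2 + n + 1 = O(n^3)$ times, with $\poly(n)$ further work for each run. Theorem~\ref{FIB} now gives the stated runtime.
\end{proof}

\subsection{The LP version}

Graf, Harris and Haxell also prove a version of their theorem in which the vertices have fractional multiplicities. It follows from Theorem~\ref{main} by their blow-up construction, provided that we round in favour of the heaviest vertex of each block.

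\begin{corollary}\label{LP}
Fix $\rho \in (0,1/2)$. Let $\cV$ be any vertex partition of $G$, and let $\gamma : V \to [0,1]$ satisfy $\gamma(U) = 1$ for all blocks $U$ and $\gamma(N(v)) \leq \rho$ for all vertices $v$. Given $\gamma$ and $w : V \to \mathbb R$, a deterministic polynomial-time algorithm finds an IT of weight at least $\sum_v \gamma(v) w(v)$.
\end{corollary}
\begin{proof}
Let $b = \lceil 4n/(1 - 2\rho) \rceil$. In each block $U$, pick a vertex $t$ of maximum weight, put $a(v) = \lfloor b\gamma(v) \rfloor$ for $v \in U \setminus \{t\}$, and choose $a(t)$ so that $a(U) = b$. In passing from $b\gamma$ to $a$ we move a total mass of at most $n$, and never to a lighter vertex. So $\sum_v a(v) w(v) \geq b \sum_v \gamma(v) w(v)$, and every vertex $v$ has $a(N(v)) \leq \rho b + n \leq (1/4 + \rho/2) b$.

Replace each vertex $v$ by $a(v)$ copies of weight $w(v)$, where two copies are adjacent exactly when their originals are. The new graph has a $b$-regular partition and maximum degree at most $(1/4 + \rho/2) b$. Since $1/4 + \rho/2$ is a constant below $1/2$, Theorem~\ref{main} applies. The originals of the vertices it selects form the required IT.
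\end{proof}

In particular, we may first choose $\gamma$ by linear programming so as to maximize $\sum_v \gamma(v) w(v)$. This gives the LP statement in~\cite[Section 4]{GHH}.

\end{document}
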